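\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Eloc}{E_{\mathrm{Loc}}}
\newcommand{\Ecol}{E_{\mathrm{Col}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Exact Advantage of Collaboration in Localizing Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The localizable entanglement (LE) is the largest average entanglement that a group of helpers can leave to two parties, A and B, by local operations and classical communication. The entanglement of collaboration (EoC) lets A and B take part in the protocol. Gour proved that the two agree when entanglement is measured by the G-concurrence. We determine, for every bipartite entanglement monotone, the supremum of the ratio EoC/LE over all multipartite states. It never exceeds the product $d_Ad_B$ of the dimensions of A and B, and it equals $d_Ad_B$ for the entanglement of formation and for the negativity. We also prove the converse of Gour's theorem: in any system of four or more parties, the LE equals the EoC on all states if and only if the monotone is invariant under local filters of determinant one. Up to a factor, the G-concurrence is the only such convex roof. For three parties we obtain the same criterion for a class of monotones that includes the negativity. For the entropy of entanglement we give pure three-qubit states whose ratio EoC/LE is asymptotically at least two.
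\end{abstract}

\maketitle

\section*{Introduction}

Many quantum communication tasks consume entanglement between two parties, while the state at hand is spread over many. The remaining parties can then act as helpers, by measuring their systems and reporting the results. The best average entanglement obtainable in this way is the entanglement of assistance (EoA)~\cite{Coh98,DiV98} if there is one helper, and the localizable entanglement (LE)~\cite{Pop05} in general. We use the term LE for both. If the two target parties, Alice and Bob, may also measure and send messages to the helpers, the optimum is the entanglement of collaboration (EoC)~\cite{GS,Gou06}. The LE is a monotone under local operations and classical communication (LOCC) precisely when it equals the EoC.

Whether it does depends on the bipartite measure used to score the outcome, called the root measure. Equality holds for the concurrence~\cite{Woo98} on pure $2\times2\times d$ states~\cite{GMS}. Gour~\cite{Gou06} gave sufficient conditions for equality on all mixed multipartite states and verified them for the G-concurrence~\cite{Gou05}. Pollock, Wang and Chitambar~\cite{PWC} later proved equality on pure three-qubit states when the root measure is the optimal probability of obtaining a Bell pair. Equality also holds for the entropy of entanglement in the limit of many copies of a pure state~\cite{Smo05,Hor05}. In the other direction, Gour and Spekkens~\cite{GS} found a pure $8\times4\times2$ state and a mixed $4\times2\times2$ state on which collaboration does strictly better. Both~\cite{GS} and~\cite{Gou06} end by asking which Hilbert spaces and root measures make the LE a monotone.

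In this paper we answer that question for all systems of four or more parties: the sufficient conditions of~\cite{Gou06} are also necessary, and on pure states they force the root measure to be a multiple of the G-concurrence (Theorem~\ref{T:class} and Corollary~\ref{C:G}). For every other root measure we find how far monotonicity can fail, by giving the optimal constant $\Gamma$ in the inequality $\mathrm{EoC}\le\Gamma\cdot\mathrm{LE}$ (Theorem~\ref{T:ratio}). The theorem of~\cite{Gou06} is the case $\Gamma=1$. For three parties we settle the entanglement of formation and the negativity in all dimensions (Theorems~\ref{T:three} and~\ref{T:single}).

\section*{The entanglement of assistance of three qubits is not a monotone}

We begin with an example in the smallest possible system, for the original EoA of~\cite{DiV98}. It is convenient not to normalize vectors. If a two-qubit vector $\psi$ has squared Schmidt coefficients $x\ge y$, let
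\[
S(\psi)=x\ln\frac{x+y}{x}+y\ln\frac{x+y}{y},
\]
which is its entropy of entanglement times its squared norm. The first term is at most $y$, and $y[1+\ln(T/y)]$ increases with $y$ for $y\le T$. Hence
\begin{align}
S(\psi)&\le \bar y\,[1+\ln(T/\bar y)] &&\text{if } y\le\bar y\le T,\ x+y\le T,\label{Sup}\\
S(\psi)&\ge y\ln x &&\text{if } y\le1.\label{Slow}
\end{align}
We will also use three facts about the $2\times2$ coefficient matrix of $\psi$. The product $xy$ is the squared modulus of its determinant, $x$ is at least the squared modulus of any entry, and $y$ is at most the squared norm of any column.

\begin{theorem}\label{T:three}
Let $N\ge25$, $\delta=1/N$, $c=e^{N/2}$, $k=e^{N^3/2}$, and
\[
\ket{\Psi}_{ABC}=k\ket{000}+\ket{011}+c\ket{101}+\delta\ket{111}.
\]
For the normalized state, with the entropy of entanglement as root measure,
\[
\frac{\mathrm{EoC}}{\mathrm{EoA}}\ \ge\ \frac{2N-\ln N-5}{N+4\ln N+3}\ >\ 1 .
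\]
The lower bound tends to $2$ as $N\to\infty$.
\end{theorem}

\begin{proof}
The normalization cancels in the ratio, so we omit it. Put
\[
\psi_z=z\ket{00}+\ket{01}+c\ket{10}+\delta\ket{11}.
\]
We first show that for all complex $z$,
\begin{equation}\label{dual}
S(\psi_z)\le N+4\ln N+2+|z|^2/k^2 .
\end{equation}
If $|z|\le N^2c$, apply Eq.~(\ref{Sup}) with $\bar y=1+\delta^2$ and $T=2N^4e^N$:
\begin{align*}
S(\psi_z)&\le(1+\delta^2)(N+4\ln N+1+\ln2)\\
&\le N+4\ln N+2 .
\end{align*}
If $|z|>N^2c$, then $y\le|z\delta-c|^2/|z|^2\le(\delta+\delta^2)^2$. Take this last number as $\bar y$, and take $T=2|z|^2$. Since $1+\ln u\le u$ for $u=|z|^2/k^2$,
\begin{align*}
S(\psi_z)&\le(\delta+\delta^2)^2\left[N^3+\ln(2N^2)+|z|^2/k^2\right]\\
&\le N+3+|z|^2/k^2 .
\end{align*}
This proves Eq.~(\ref{dual}).

A rank-one POVM element $\proj{v}$ of the helper, Charlie, leaves the vector $v_1^*\psi_z$ with $z=kv_0^*/v_1^*$, or a product vector if $v_1=0$. It therefore contributes at most $(N+4\ln N+2)|v_1|^2+|v_0|^2$. Summing over the POVM bounds the EoA by $N+4\ln N+3$.

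Now let Alice measure first, with Kraus operators
\[
F_0=\mathrm{diag}(\sqrt{1-\delta},\sqrt\delta),\quad
F_1=\mathrm{diag}(\sqrt\delta,\sqrt{1-\delta}).
\]
After outcome $0$, Charlie measures in the computational basis. His result $1$ leaves $F_0\psi_0$, which has $xy=\delta(1-\delta)c^2$ and $\delta c^2\le x\le\delta c^2+1$. As $c\ge N$, we get $1-2\delta\le y\le1$. By Eq.~(\ref{Slow}) this branch contributes at least
\[
(1-2\delta)(N-\ln N)\ge N-\ln N-2 .
\]
After outcome $1$, Charlie measures in the basis $(\ket0\pm\ket1)/\sqrt2$ and leaves $\pm F_1\psi_{\pm k}/\sqrt2$. The vectors $F_1\psi_{\pm k}$ have $xy=\delta(1-\delta)(k\delta\mp c)^2$ and $\delta k^2\le x\le\delta k^2+2c^2$. As $c/k\le\delta^3$, we get $\delta^2(1-2\delta)\le y\le1$. These two branches together contribute at least
\[
\delta^2(1-2\delta)(N^3-\ln N)\ge N-3 .
\]
The EoC is thus at least $2N-\ln N-5$. Finally, $N>5\ln N+8$ for $N\ge25$.
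\end{proof}

Charlie has two incompatible measurements, each worth about $N$. Alone he must choose between them, while one bit from Alice lets the parties collect both contributions. The state embeds in any larger system. So if the root measure reduces to the entropy on pure states, the LE fails to be a monotone in every system of three or more parties with local dimensions at least two.

\section*{Definitions and notations}

Let $Y=AB$ have finite local dimensions $d_A,d_B\ge2$, and let $Z=C_1\cdots C_{n-2}$ be the finite-dimensional system of the helpers. A \emph{filter} is a product operator $M=M_A\otimes M_B$ on $Y$. We write $M\cdot\rho$ for $M\rho M^\dagger$ and suppress identity factors.

\begin{definition}
A root measure $E$ is a finite nonnegative function on the states of $Y$ that vanishes on separable states, is not identically zero, and is an entanglement monotone~\cite{Vid00}. That is, $E$ is convex and does not increase on average under local measurements.
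\end{definition}

No continuity is assumed. We extend $E$ to all positive semidefinite operators by $E(t\sigma)=tE(\sigma)$ for $t\ge0$, which absorbs the probabilities of outcomes. Then
\begin{align}
E(\sigma+\tau)&\le E(\sigma)+E(\tau),\label{sub}\\
\textstyle\sum_iE(K_i\cdot\sigma)&\le E(\sigma),\label{mono}\\
E(M\cdot\sigma)&\le\|M\|^2E(\sigma),\label{norm}
\end{align}
for every local measurement $\{K_i\}$ and every filter $M$, where $\|M\|$ is the operator norm. Equation~(\ref{norm}) follows from Eq.~(\ref{mono}), because $M_A/\|M_A\|$ and $M_B/\|M_B\|$ can be completed to measurements. It implies that $E$ is invariant under local unitaries.

\begin{definition}
For $\rho\ge0$ on $YZ$, let $J_\rho(Q)=\Tr_Z[\rho(I\otimes Q)]$. The LE and the EoC are
\begin{align*}
\Eloc(\rho)&=\sup_{\{Q_l\}}\sum_lE\big(J_\rho(Q_l)\big),\\
\Ecol(\rho)&=\sup_{\{K_l\}}\sum_lE\big(\Tr_Z\,K_l\cdot\rho\big).
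\end{align*}
Here $\{Q_l\}$ ranges over the POVMs that the helpers can implement by LOCC, and $\{K_l\}$ over the Kraus operators of LOCC protocols among all $n$ parties.
\end{definition}

These are the quantities of~\cite{Gou06}. A protocol has finitely many rounds and outcomes, with no bound on their number. By Eq.~(\ref{sub}) nothing is lost if every Kraus index is announced. The state of each party then stays in a known subspace of at most its original dimension, so we may take all Kraus operators to act on the original spaces.

Composing protocols gives two facts. First, $\Eloc$ does not increase on average when a helper measures. Second, if $\{M_j\}$ are the Kraus operators of an LOCC protocol between Alice and Bob alone (an \emph{$AB$-protocol}), then
\begin{equation}\label{compose}
\sum_j\Eloc(M_j\cdot\rho)\le\Ecol(\rho).
\end{equation}

\section*{States with prescribed localizable entanglement}

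Our main tool is a state from which two helpers can deliver any one item of a given list, and essentially nothing more. This remains true whichever filter Alice and Bob have applied. The construction is similar in purpose to the one-time memories that Liu~\cite{Liu} built from isolated qubits, and it uses the dual bases familiar from unambiguous state discrimination~\cite{Che98}. The only outside result needed is that the identity is an interior point of the cone of separable operators~\cite{Zyc98}.

\begin{proposition}\label{P:select}
Let $\sigma_1,\dots,\sigma_m\ge0$ be operators on $Y$ and let $\epsilon>0$. There is an operator $\rho\ge0$ on $YC_1C_2$, with $\dim C_1=\dim C_2=m$, such that for every root measure and every filter $M$,
\begin{equation}\label{select}
\mu(M)\le\Eloc(M\cdot\rho)\le(1+\epsilon)\,\mu(M),
\end{equation}
where $\mu(M)=\max_jE(M\cdot\sigma_j)$.
\end{proposition}

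\begin{proof}
Take $\eta>0$ so small that $\gamma=\sqrt{1-\eta}-\sqrt{m\eta}$ is positive. Let $u_1,\dots,u_m\in\mathbb C^m$ be unit vectors with $\langle u_j|u_k\rangle=1-\eta$ for $j\neq k$. This Gram matrix is positive definite, so such vectors exist and form a basis. Let $s_1,\dots,s_m$ be the dual basis, $\langle s_j|u_k\rangle=\delta_{jk}$, whose Gram matrix is the inverse one. The vector $s=\sum_js_j$ then satisfies
\begin{equation}\label{snorm}
\|s\|^2=\frac{m}{m(1-\eta)+\eta}\le\frac1{1-\eta}.
\end{equation}
Choose $\kappa$ so large that every $\sigma_j+\kappa\eta I$ is separable, and set
\[
\rho=\sum_{j,k}\omega_{jk}\otimes\proj{s_j}\otimes\proj{s_k},
\]
with $\omega_{jj}=\sigma_j$ and $\omega_{jk}=\kappa I$ for $j\neq k$.

If both helpers measure in an orthonormal basis containing $u_j$, the outcome $u_j\otimes u_j$ on $M\cdot\rho$ leaves exactly $M\cdot\sigma_j$. This gives the lower bound.

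For the upper bound consider $Q=\proj v\otimes\proj w$, and put $x_j=\langle s_j|v\rangle$ and $y_j=\langle s_j|w\rangle$. We claim that
\begin{equation}\label{claim}
E\big(M\cdot J_\rho(Q)\big)\le\frac{\mu(M)}{\gamma^4}\,\Big|\sum_jx_j\Big|^2\Big|\sum_jy_j\Big|^2 .
\end{equation}
By homogeneity we may assume $\sum_j|x_j|^2=\sum_j|y_j|^2=1$. With $p=\sum_j|x_jy_j|^2$ we have
\[
J_\rho(Q)=\sum_j|x_jy_j|^2\sigma_j+\kappa(1-p)I .
\]
If $p\le1-\eta$, this operator equals
\[
\sum_j|x_jy_j|^2(\sigma_j+\kappa\eta I)+\kappa(1-p-p\eta)I .
\]
It is separable and remains so under $M$, so the left side of Eq.~(\ref{claim}) is zero. If $p>1-\eta$, the left side is at most $\mu(M)$ by Eq.~(\ref{sub}). In this case some $|x_j|^2$ exceeds $1-\eta$, and the others add up to less than $\eta$. The Cauchy--Schwarz inequality gives $|\sum_jx_j|\ge\gamma$, and likewise $|\sum_jy_j|\ge\gamma$. This proves Eq.~(\ref{claim}).

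The right side of Eq.~(\ref{claim}) equals $\gamma^{-4}\mu(M)\langle s\otimes s|Q|s\otimes s\rangle$. Every element of an LOCC POVM is a sum of operators of the form $Q$. Using Eq.~(\ref{sub}) and summing over the POVM, we obtain
\[
\Eloc(M\cdot\rho)\le\gamma^{-4}\|s\|^4\mu(M).
\]
By Eq.~(\ref{snorm}) the prefactor is below $1+\epsilon$ when $\eta$ is small enough.
\end{proof}

\section*{The largest advantage of collaboration}

We now express the largest ratio of the EoC to the LE in purely bipartite terms. Define
\begin{align}
\Lambda(M)&=\sup_{\sigma:\,E(\sigma)>0}\frac{E(M\cdot\sigma)}{E(\sigma)},\\
\Gamma(E)&=\sup_{\{M_j\}}\sum_j\Lambda(M_j),
\end{align}
where the second supremum is over $AB$-protocols. Thus each branch of the protocol is evaluated on the input that suits it best. By Eq.~(\ref{norm}), the inequality $E(M\cdot\sigma)\le\Lambda(M)E(\sigma)$ holds also when $E(\sigma)=0$.

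\begin{theorem}\label{T:ratio}
For every root measure, any number of helpers of any dimensions, and every state $\rho$,
\begin{equation}\label{sandwich}
\Eloc(\rho)\le\Ecol(\rho)\le\Gamma(E)\,\Eloc(\rho).
\end{equation}
The constant $\Gamma(E)$ cannot be lowered, even for states with two helpers. Moreover, $\Gamma(E)\le d_Ad_B$.
\end{theorem}

\begin{proof}
Equation~(\ref{norm}) gives $\Lambda(M_j)\le\|M_j\|^2\le\Tr M_j^\dagger M_j$, and these traces add up to $d_Ad_B$. This proves the last statement. The first inequality in Eq.~(\ref{sandwich}) holds by definition.

For the second, let $V(M)=\sup\sum_j\Lambda(M_jM)$, with the supremum over $AB$-protocols. Then $V(I)=\Gamma(E)$ and $\Lambda(M)\le V(M)<\infty$. If $\{K_i\}$ is a measurement by Alice or Bob, then
\begin{equation}\label{V}
\sum_iV(K_iM)\le V(M),
\end{equation}
since following each outcome by an $AB$-protocol gives another $AB$-protocol.

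We show by induction on $r$ that, for all $\rho$ and all filters $M$, a protocol of at most $r$ rounds among all the parties yields at most $V(M)\Eloc(\rho)$ when run on $M\cdot\rho$. For $r=0$ the yield is
\[
E(M\cdot\Tr_Z\rho)\le\Lambda(M)E(\Tr_Z\rho)\le V(M)\Eloc(\rho).
\]
Otherwise, let $\{K_i\}$ be the first measurement. If it is made by Alice or Bob, the branches are $(K_iM)\cdot\rho$, and the claim follows from the induction hypothesis and Eq.~(\ref{V}). If it is made by a helper, the branches are $M\cdot(K_i\cdot\rho)$, and the yield is at most
\[
V(M)\sum_i\Eloc(K_i\cdot\rho)\le V(M)\Eloc(\rho).
\]
Taking $M=I$ completes the proof of Eq.~(\ref{sandwich}).

To see that the constant is optimal, fix an $AB$-protocol $M_1,\dots,M_m$ and $\epsilon\in(0,1)$. Choose $\sigma_j$ with $E(\sigma_j)=1$ and $E(M_j\cdot\sigma_j)\ge(1-\epsilon)\Lambda(M_j)$, and take $\rho$ from Proposition~\ref{P:select}. Then $1\le\Eloc(\rho)\le1+\epsilon$, while Eqs.~(\ref{compose}) and~(\ref{select}) give
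\[
\Ecol(\rho)\ge(1-\epsilon)\sum_j\Lambda(M_j).
\]
Normalizing $\rho$ does not change the ratio.
\end{proof}

The bound does not depend on the number of helpers. In a spin system with finite-dimensional sites, the LE and the EoC of two sites therefore decay with distance at the same exponential rate. It was suggested in~\cite{GS} that collaboration could increase the entanglement length of~\cite{Pop05}. Theorem~\ref{T:ratio} shows that it cannot, as long as the LE is defined with general LOCC among the helpers, as it is in~\cite{GS,Gou06}.

The constant can be evaluated for the usual root measures. Recall that the negativity $\mathcal N(\sigma)$ is the modulus of the sum of the negative eigenvalues of the partial transpose $\sigma^{T_B}$, and that it is an entanglement monotone~\cite{VW02}.

\begin{corollary}\label{C:max}
$\Gamma(E)=d_Ad_B$ for the negativity, and for every root measure that equals the entropy of entanglement on pure states, such as the entanglement of formation.
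\end{corollary}

\begin{proof}
It suffices to show that $\Lambda(M)=\|M\|^2$ for invertible filters. Indeed, if Alice measures with the Kraus operators $[(1-\epsilon)\proj i+\epsilon I/d_A]^{1/2}$ and Bob does likewise, there are $d_Ad_B$ invertible filters, each with $\|M\|^2\ge1-2\epsilon$.

For the entropy, let $a_0,a_1$ be orthonormal eigenvectors of $M_A^\dagger M_A$, with $a_1$ belonging to the largest eigenvalue. Choose $b_0,b_1$ in the same way for Bob. The vector $\ket{a_0b_0}+\sqrt t\,\ket{a_1b_1}$ has squared Schmidt coefficients $(1,t)$. The filter changes them to $(x,t\|M\|^2)$, with $x>0$ independent of $t$. Since $S\sim y\ln(1/y)$ as $y\to0$ at fixed $x$, the ratio of the two values of $S$ tends to $\|M\|^2$ as $t\to0$.

For the negativity, let $w$ be an entangled unit vector and put
\begin{equation}\label{negtau}
W=(\proj w)^{T_B},\qquad\tau=I-W .
\end{equation}
The largest eigenvalue of $W$ is the largest squared Schmidt coefficient of $w$, so $\tau$ is positive definite. For small $t>0$, the operator $\sigma=\tau-tW$ is positive and $\mathcal N(\sigma)=t$. With $L=M_A\otimes M_B^*$,
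\[
(M\cdot\sigma)^{T_B}=L\cdot(I-\proj w)-t\,L\cdot\proj w .
\]
The first term is positive semidefinite, with kernel spanned by $(L^\dagger)^{-1}w$. First-order perturbation of this simple eigenvalue gives
\[
\mathcal N(M\cdot\sigma)=\frac{t}{\langle w|(L^\dagger L)^{-1}|w\rangle}+o(t).
\]
Let $t\to0$, and then let $w$ approach a top eigenvector of $L^\dagger L$. We obtain $\Lambda(M)\ge\|L\|^2=\|M\|^2$.
\end{proof}

\section*{Necessary and sufficient conditions for monotonicity}

The sufficient conditions of~\cite{Gou06} are homogeneity, which holds by our convention, and the following requirement on each of Alice and Bob.

\medskip\noindent
(G) There is a function $\phi$ on that party's trace-nonincreasing completely positive maps such that $E(\mathcal E(\sigma))\le\phi(\mathcal E)E(\sigma)$ for all $\sigma$, and $\sum_j\phi(\mathcal E_j)\le1$ whenever $\sum_j\mathcal E_j$ is trace preserving.
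\medskip

We now show that two helper qubits are enough to make (G) necessary, and we identify the root measures that satisfy it.

\begin{theorem}\label{T:class}
Let $E$ be a root measure. Fix $n\ge4$ and any helper dimensions, each at least two. The following are equivalent.

\noindent(a) $\Eloc=\Ecol$ for all states of this system.

\noindent(b) For all filters and all $\sigma\ge0$,
\begin{equation}\label{det}
E(M\cdot\sigma)=|\det M_A|^{2/d_A}\,|\det M_B|^{2/d_B}E(\sigma).
\end{equation}
(c) $E$ satisfies (G).

\noindent(d) $\Eloc=\Ecol$ for all states, with any number of helpers of any dimensions; that is, $\Gamma(E)=1$.
\end{theorem}

Equation~(\ref{det}) expresses invariance under local filters of determinant one. Such invariants are a known source of monotones~\cite{VDD03}, and they underlie the factorization laws for entanglement evolution~\cite{Kon08}. The new implication is (a)$\Rightarrow$(b). It rests on the fact that a maximum of two concave functions cannot be concave where their graphs cross at an angle. Let $\mathcal P$ be the cone of positive definite operators on $A$.

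\begin{lemma}\label{L:kink}
Let $f,g:\mathcal P\to(0,\infty)$ be concave. If $\max(f,cg)$ is concave for every $c>0$, then $f/g$ is constant.
\end{lemma}

\begin{proof}
Restrict $f$ and $g$ to an open segment in $\mathcal P$. At a point where both are differentiable, choose $c$ so that $f=cg$ there. The right derivative of $\max(f,cg)$ is then $\max(f',cg')$, and the left derivative is $\min(f',cg')$. Concavity forces $f'=cg'$, that is, $(\ln(f/g))'=0$. This holds almost everywhere on the segment. Since $\ln(f/g)$ is locally Lipschitz, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
(a)$\Rightarrow$(b). For $\sigma\ge0$ define $f_\sigma(P)=E(P^{1/2}\cdot\sigma)$ on $\mathcal P$. If $P=P_1+P_2$, the operators $K_i=P_i^{1/2}P^{-1/2}$ form a measurement, and Eq.~(\ref{mono}) gives $f_\sigma(P_1)+f_\sigma(P_2)\le f_\sigma(P)$. Being also homogeneous, $f_\sigma$ is concave. If $E(\sigma)>0$, then $f_\sigma>0$, by Eq.~(\ref{norm}) applied to $P^{-1/2}$.

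Under (a), Eq.~(\ref{compose}) says that $\Eloc$ does not increase on average under Alice's measurements. The same argument then shows that, for every $\rho$,
\begin{equation}\label{concave}
P\mapsto\Eloc(P^{1/2}\cdot\rho)\quad\text{is concave on }\mathcal P .
\end{equation}

Let $E(\sigma)$, $E(\tau)$ and $c$ be positive, and apply Proposition~\ref{P:select} to the list $(\sigma,c\tau)$. The resulting operator has two helper qubits. We embed them in the first two helper systems and give any other helpers fixed pure states, which does not change the LE. As $\epsilon\to0$, the functions~(\ref{concave}) converge pointwise to $\max(f_\sigma,cf_\tau)$, which is therefore concave. By Lemma~\ref{L:kink}, $f_\sigma(P)/E(\sigma)$ does not depend on $\sigma$. The polar decomposition and unitary invariance now give a positive function $\chi$ on the invertible operators of $A$ with
\begin{equation}\label{chi}
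E(F\cdot\sigma)=\chi(F)E(\sigma).
\end{equation}
By Eq.~(\ref{norm}) this holds also when $E(\sigma)=0$.

Applying Eq.~(\ref{chi}) twice gives $\chi(FF')=\chi(F)\chi(F')$. So $\chi=1$ on commutators, and hence on the group $SL(d_A,\mathbb C)$ that they generate. Since $\chi(zI)=|z|^2$, we conclude that $\chi(F)=|\det F|^{2/d_A}$.

If $F$ is singular, there is an $F'$ of determinant one that acts as multiplication by $2$ on the range of $F$. Then $E(F\cdot\sigma)=E(F'F\cdot\sigma)=4E(F\cdot\sigma)$, so $E(F\cdot\sigma)=0$. Repeating the argument for Bob gives Eq.~(\ref{det}).

(b)$\Rightarrow$(c). We argue as in~\cite{Gou06}. For each map $\mathcal E$ on $A$ fix Kraus operators $F_k$, and set $\phi(\mathcal E)=\sum_k|\det F_k|^{2/d_A}$. The first part of (G) follows from Eqs.~(\ref{sub}) and~(\ref{det}). The second follows from the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
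|\det F|^{2/d_A}\le\Tr(F^\dagger F)/d_A .
\end{equation}
The same applies to Bob.

(c)$\Rightarrow$(d) is the theorem of~\cite{Gou06}, and (d)$\Rightarrow$(a) is immediate.
\end{proof}

\subsection*{The G-concurrence}

For $d_A=d_B=d$, the G-concurrence of a vector with coefficient matrix $X$ is $G=d\,|\det X|^{2/d}$. It is extended to mixed states by the convex roof~\cite{Gou05}. For $d=2$ it is the concurrence.

\begin{corollary}\label{C:G}
Consider four or more parties, each of dimension at least two. If $d_A\ne d_B$, no root measure makes the LE an entanglement monotone. If $d_A=d_B$, every root measure that does so is a positive multiple of $G$ on pure states. In particular, the positive multiples of $G$ are the only convex roofs with this property.
\end{corollary}

\begin{proof}
If $d_A\neq d_B$, every pure state is fixed by a proper projector on the larger system. By Eq.~(\ref{det}), $E$ vanishes on pure states, and by convexity it vanishes everywhere, which is excluded. If $d_A=d_B=d$, the vector $\psi$ with coefficient matrix $X$ equals $(\sqrt d\,X\otimes I)\Phi$, where $\Phi=d^{-1/2}\sum_i\ket{ii}$. Equation~(\ref{det}) gives $E(\psi)=G(\psi)E(\Phi)$, and $E(\Phi)>0$ because $E$ is not identically zero.
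\end{proof}

Uniqueness does not extend to mixed states. For two qubits, let $C$ be the concurrence and $C_a$ its concave roof. Both obey Eq.~(\ref{det}), and so does $\max(0,2C-C_a)$. This function is convex, and it is a monotone by Eq.~(\ref{amgm}). It equals $C$ on pure states. However, it vanishes on a mixture of two Bell states with weights $3/4$ and $1/4$, for which $C=1/2$ and $C_a=1$.

\subsection*{A single helper}

Proposition~\ref{P:select} uses the fact that two helpers cannot measure jointly. One helper qubit is enough if the root measure rises linearly from its zero set at one smooth boundary point.

\begin{definition}
A root measure has a \emph{linear threshold} if there are a positive definite $\tau$ and a Hermitian $W\ne0$ such that, for every Hermitian $X$,
\begin{equation}\label{thr}
\lim_{t\downarrow0}\frac{E(\tau+tX)}{t}=\max(0,-\Tr WX),
\end{equation}
and $E(\tau+tX)=0$ for all small $t\ge0$ whenever $\Tr WX>0$.
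\end{definition}

The negativity has a linear threshold. Take $\tau$ and $W$ from Eq.~(\ref{negtau}). Then $\tau^{T_B}\ge0$ has a simple zero eigenvalue, which the perturbation moves to $t\,\Tr WX+O(t^2)$.

\begin{theorem}\label{T:single}
If $E$ has a linear threshold, Theorem~\ref{T:class} holds also for $n=3$. In particular, the localizable negativity is not a monotone on $d_A\times d_B\times2$ states, for any $d_A,d_B\ge2$.
\end{theorem}

\begin{proof}
Only (a)$\Rightarrow$(b) needs a new proof, and we may again use Eq.~(\ref{concave}). The statement about the negativity then follows from Corollary~\ref{C:max}.

For $P\in\mathcal P$, the limit of $f_{\tau+tX}(P)/t$ as $t\downarrow0$ is a directional derivative of a convex function, so it exists and is sublinear in $X$. By Eq.~(\ref{norm}) it lies between two positive multiples of the right side of Eq.~(\ref{thr}). It vanishes on the hyperplane $\Tr WX=0$, so by sublinearity it depends only on $\Tr WX$. Hence
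\begin{equation}\label{g}
\lim_{t\downarrow0}\frac{f_{\tau+tX}(P)}{t}=g(P)\max(0,-\Tr WX),
\end{equation}
with $g>0$ and $g(I)=1$. As a limit of concave functions, $g$ is concave.

Fix $\sigma\ge0$ with $E(\sigma)>0$ and $\beta=\Tr W\sigma>0$, and fix $r\in(0,1)$. Choose $t_0>0$ such that $E(\tau+t\sigma)=0$ for $0\le t\le t_0$. Take $\kappa>1/t_0$ so large that $\kappa\tau-r\sigma\ge0$. For $x\in\mathbb C^2$ put
\begin{align*}
\omega(x)&=|x_1|^2\sigma+|x_2|^2(\kappa\tau-r\sigma),\\
h_\kappa(P)&=\sup_{x_1+x_2=1}f_{\omega(x)}(P).
\end{align*}

We first compute the limit of $h_\kappa(P)$ as $\kappa\to\infty$. Let $x_1+x_2=1$, and write $\omega(x)=\alpha\sigma+\kappa|x_2|^2\tau$ with $\alpha=|x_1|^2-r|x_2|^2$.

If $\alpha\ge0$, then $f_{\omega(x)}\le|x_1|^2f_\sigma$, with equality at $x=(1,0)$. Moreover, $f_{\omega(x)}=0$ unless $|x_1|^2>t_0\kappa|x_2|^2$, which forces $|x_1|\le[1-(t_0\kappa)^{-1/2}]^{-1}$. The supremum over these $x$ thus tends to $f_\sigma(P)$.

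If $\alpha<0$, put $t=-\alpha/(\kappa|x_2|^2)$, so that $0<t\le r/\kappa$. By Eq.~(\ref{g}),
\[
f_{\omega(x)}(P)=-\alpha\,\frac{f_{\tau-t\sigma}(P)}{t}=-\alpha\,[\beta g(P)+o(1)],
\]
uniformly in $x$. The maximum of $-\alpha$ on $x_1+x_2=1$ is $r/(1-r)$. Therefore $h_\kappa$ is finite, and
\begin{equation}\label{hlim}
\lim_{\kappa\to\infty}h_\kappa=\max\Big(f_\sigma,\ \frac{r\beta}{1-r}\,g\Big).
\end{equation}

Next we show that $h_\kappa$ is concave. Take $u_j$ and $s_j$ as in Proposition~\ref{P:select}, with $m=2$, and let
\[
\rho=\sigma\otimes\proj{s_1}+(\kappa\tau-r\sigma)\otimes\proj{s_2}.
\]
Then $J_\rho(\proj v)=\omega(x)$ with $x_j=\langle s_j|v\rangle$. If $x_1+x_2=0$, then $\omega(x)$ is a multiple of $\kappa\tau+(1-r)\sigma$, on which $E$ vanishes. So $f_{\omega(x)}\le|x_1+x_2|^2h_\kappa$ for every $x$. Summing over a rank-one POVM and using Eq.~(\ref{snorm}),
\[
\Eloc(P^{1/2}\cdot\rho)\le h_\kappa(P)/(1-\eta).
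\]
Conversely, given $x_1+x_2=1$, the helper can measure in an orthonormal basis containing $v/\|v\|$, where $v=x_1u_1+x_2u_2$. This yields at least $f_{\omega(x)}(P)/\|v\|^2$, and $\|v\|\to1$ as $\eta\to0$. So $h_\kappa$ is a pointwise limit of the concave functions~(\ref{concave}).

The right side of Eq.~(\ref{hlim}) is therefore concave for every $r\in(0,1)$. Lemma~\ref{L:kink} gives
\begin{equation}\label{fg}
f_\sigma(P)=g(P)E(\sigma)\quad\text{whenever }\Tr W\sigma>0,
\end{equation}
the case $E(\sigma)=0$ being trivial.

It remains to remove the restriction on $\sigma$. By Eqs.~(\ref{sub}) and~(\ref{thr}), $\Tr WX\ge0$ for separable $X$. Since $W\neq0$, the inequality is strict in the interior of the separable cone, which contains $P\otimes I$ for all $P\in\mathcal P$.

Suppose that $\Tr_B\sigma$ is invertible. Averaging $\sigma$ over Bob's unitaries gives an operator of the form $P\otimes I$. Hence some unitary of Bob makes $\Tr W\sigma$ positive, and it does not change $f_\sigma$. Thus Eq.~(\ref{chi}) holds for all such $\sigma$, with $\chi(F)=g(F^\dagger F)$. This class of operators is preserved by invertible $F$, and $E$ is not zero on it, by Eq.~(\ref{thr}). As before, $\chi$ is multiplicative, and so $g(P)=(\det P)^{1/d_A}$.

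Finally, averaging over the unitaries of both parties shows that every $\sigma\ne0$ can be rotated locally so that $\Tr W\sigma>0$. Since $g$ is unitarily invariant, Eq.~(\ref{fg}) holds for all $\sigma$. Bob's filters are treated in the same way, and singular filters as in Theorem~\ref{T:class}.
\end{proof}

\section*{Summary and conclusions}

We have found the optimal constant relating the EoC to the LE for every root measure. Collaboration gains at most a factor $d_Ad_B$, and this factor is sharp for the entanglement of formation and the negativity. With four or more parties, collaboration gains nothing on any state exactly when the root measure obeys the determinant law~(\ref{det}). The G-concurrence, which entered~\cite{Gou06} as an example, is up to scale the only convex roof that does. Our bounds concern ratios, and the states that we use to approach them may carry very little localizable entanglement.

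Two questions remain open. For three parties, we have settled the root measures that have a linear threshold and those that reduce to the entropy on pure states. We do not know whether Eq.~(\ref{det}) is necessary for all the others. We also have no classification when the multipartite state is required to be pure. For pure three-qubit states the answer must be different, since the concurrence~\cite{GMS} and the probability of obtaining a Bell pair~\cite{PWC} both give monotones there, while by Theorem~\ref{T:three} the entropy does not.

\end{document}
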